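\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Mpl}{M_{\rm Pl}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sll}{\operatorname{sl}}
\newcommand{\arcsl}{\operatorname{arcsl}}

\title{Affleck-Dine baryogenesis after D-term inflation: a critical Hubble-induced mass, an exact solution, and the baryon-DM coincidence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the $B-L$ asymmetry generated after D-term inflation by a flat direction with a positive Hubble-induced mass squared $c_HH^2$, for every $c_H>0$ and with backreaction on the expansion included. There is a critical value $c_*=9(n-1)/4n^2$, where $n$ is the degree of the $B-L$ violating operator. Above $c_*$ the asymmetry is made just after inflation. Its leading coefficient, previously found numerically, is an explicit rational function of $c_H$. Below $c_*$ the asymmetry is enhanced by a power of the ratio of the inflationary Hubble scale to the soft mass, and we compute the exponent and the coefficient. We also solve a supergravity model in closed form, to all orders in the initial amplitude and in the $B-L$ violation. It shows that the linear baryonic isocurvature perturbation has no general lower bound. The enhancement allows the observed baryon-to-DM ratio to be obtained with a TeV-scale LSP and a sub-Planckian initial field.
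\end{abstract}

\section{Introduction}

Inflation erases any earlier baryon number, so the observed asymmetry must be created afterwards. Its energy density is close to that of dark matter (DM), $\Omega_b/\Omega_{\rm DM}\simeq0.186$~\cite{Planck}, which suggests that the two are related. In supersymmetric theories the asymmetry can come from a flat direction, the Affleck-Dine (AD) field $\phi$~\cite{AD,DRT}. D-term inflation~\cite{Dterm} is a convenient setting, because $\phi$ receives a Hubble-induced mass only after inflation has ended~\cite{KMR}.

Two scenarios are known when this mass squared, $c_HH^2$, is positive. McDonald~\cite{McDonald} showed that for $c_H<9/16$ the field is overdamped and decays slowly. The usual mechanism can then still operate when $H$ reaches the soft mass $m_\phi$. Kawasaki and Yamada~\cite{KY} showed that a K\"ahler coupling of $\phi^n$ to the inflaton generates an asymmetry immediately after inflation, and Ref.~\cite{Yamada} extended this to F-term models. Reference~\cite{KY} found the efficiency
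\begin{equation}
\epsilon\simeq(3\text{--}4)\times\frac{8}{3n-6}\,a_H\sin(-n\theta_i)
\left(\frac{|\phi_i|}{\Mpl}\right)^{n-2},\qquad \epsilon\le1 ,
\label{KYeps}
\end{equation}
where $\phi_i=|\phi_i|e^{i\theta_i}$ is the initial value and the prefactor is numerical. It also obtained a lower bound on baryonic isocurvature. Finally, it explained $\Omega_b/\Omega_{\rm DM}$ with a lightest supersymmetric particle (LSP) of a few hundred GeV. Recent studies of AD isocurvature and of the coincidence~\cite{Wu,Neda,Yin} concern other regimes.

Equation~(\ref{KYeps}) does not display the dependence on $c_H$. It is also a small-field formula, whereas the coincidence needs $|\phi_i|\simeq\Mpl$. The predicted LSP mass is now under pressure as well: H.E.S.S.\ reports that non-thermal wino DM is excluded up to about $10$~TeV, and its line search has reached the higgsino near $1$~TeV~\cite{HESS}.

In this paper we treat all $c_H>0$ together. We show that early and late generation are the two sides of a transition at $c_*=9(n-1)/4n^2$, which lies strictly below $9/16$. Above $c_*$ we obtain the prefactor of Eq.~(\ref{KYeps}) exactly. It has a pole at $c_*$. Below $c_*$ the same operator gives an asymmetry larger by a power of $H_I/m_\phi$, where $H_I$ is the Hubble parameter of inflation, and $\epsilon$ can be far above unity. We then give a model that is exactly solvable at any amplitude.

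We borrow two tools. A scalar coupled to the mass of nonrelativistic matter is described by the attractor equations of Refs.~\cite{DN,DP}, which Ref.~\cite{DV} applied to an oscillating inflaton. Separation of minisuperspace variables is a standard method for integrable scalar cosmologies~\cite{FSS,ABL,GGLP}. To our knowledge the threshold, the coefficients and the exact asymmetry derived here are new.

Section~\ref{sec:inf} describes the inflaton sector. Section~\ref{sec:AD} gives the asymmetry and its fluctuations. Section~\ref{sec:DM} applies them to the coincidence problem, and Sec.~\ref{sec:sum} is a summary. The Appendix proves the estimates on the nonlinear terms. We set the reduced Planck mass to one.

\section{D-term inflation}\label{sec:inf}

We take $W=\lambda S\psi_+\psi_-$ and
\begin{align}
K&=k(|\phi|^2)+Z_S|S|^2+Z_+|\psi_+|^2+Z_-|\psi_-|^2,\\
V_D&=\frac{g^2}{2}\left(Z_+|\psi_+|^2-Z_-|\psi_-|^2-\xi\right)^2 .
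\end{align}
Here $k=|\phi|^2+\cdots$, and the $Z$'s are positive functions of $\phi$ and $\phi^*$ equal to one at the origin. During inflation $\psi_\pm=0$. The energy is then independent of $\phi$, and $H_I=g\xi/\sqrt6$.

After inflation $Z_+|\psi_+|^2=\xi$, and the F-term potential is $e^kZ_-^{-1}\lambda^2|\psi_+|^2|S|^2$. Up to corrections of order $\xi$, the physical inflaton mass is therefore
\begin{equation}
m(\phi)=m_S\left(\frac{e^k}{Z_SZ_+Z_-}\right)^{1/2},\qquad m_S=\lambda\sqrt\xi .
\label{mass}
\end{equation}
The shift-symmetric term $Z_S(S+S^*)^2/2$ gives the same mass. Our reference values are those of Ref.~\cite{KY}, $m_S=6.6\times10^{15}\GeV$ and $H_I=4\times10^{12}\GeV$.

We also use the idealizations of Ref.~\cite{KY}. The fields are classical and homogeneous, and $\phi$ has no superpotential. The oscillating $S$ takes over the energy at $H=H_I$, when $\phi=\phi_i$ and $\dot\phi=0$. It decays only at $H\ll m_\phi$.

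Since $m\gg H$, the comoving number of inflaton quanta $a^3n_S$ is an adiabatic invariant. Averaging over the oscillation replaces the inflaton by its energy $n_Sm(\phi)$, up to corrections of order $H/m$:
\begin{equation}
L=-3a\dot a^2+a^3\left(G|\dot\phi|^2-V\right)-(a^3n_S)\,m(\phi),
\qquad 3H^2=G|\dot\phi|^2+V+n_Sm .
\label{L}
\end{equation}
Here $G=\partial_\phi\partial_{\phi^*}k$, $V$ is the soft potential, and $a^3n_S$ is held fixed in the variation. No expansion in $\phi$ has been made. All exact statements below refer to the system~(\ref{L}).

\section{Affleck-Dine baryogenesis}\label{sec:AD}

\subsection{Potential of the AD field}

Let $m$ and $V=m_\phi^2v$ be smooth and invariant under $\phi\to e^{2\pi i/n}\phi$. We take $n\ge4$ and even, as R-parity requires for the usual directions. For example, $n=4$ for $LH_u$ and $n=6$ for $u^cd^cd^c$. Near the origin,
\begin{align}
3\ln\frac{m}{m_S}&=c_H|\phi|^2-\frac1n\left(a_H\phi^n+{\rm c.c.}\right)+\cdots,\\
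v&=|\phi|^2-\frac1n\left(a_m\phi^n+{\rm c.c.}\right)+\cdots .
\end{align}
The omitted terms start at degree $4$ if they conserve $B-L$, and at degree $n+2$ if they violate it. With $n_Sm\simeq3H^2$, the first line reproduces the Hubble-induced potential of Ref.~\cite{KY}. The coefficient $a_m$ allows for $B-L$ violation in the soft terms.

Writing $Z_j=1+z_j|\phi|^2+\cdots$, Eq.~(\ref{mass}) gives
\begin{equation}
c_H=\tfrac32\,(1-z_S-z_+-z_-).
\label{cH}
\end{equation}
A minimal K\"ahler potential has $c_H=3/2$. The sequestered form $z_j=1/3$, which occurs in superconformal D-term inflation~\cite{BDS}, has $c_H=0$. Small values of $c_H$ are thus of interest too.

We assume $c_H>0$, and that $\phi_i$ is attracted to the origin in the following sense. The connected component of $\{m(\phi)\le m(\phi_i)\}$ containing $\phi_i$ is compact, and the origin is the only critical point of $m$ in it. The value $\phi_i$ need not be small.

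\subsection{Calculation of baryon asymmetry}\label{sec:calc}

The charge density is $n_{B-L}=2qG\im(\phi^*\dot\phi)$, where $q$ is the charge of $\phi=|\phi|e^{i\theta}$. We measure it per inflaton quantum:
\begin{equation}
\frac{n_{B-L}}{n_S}\equiv q\,\E\,\frac{m_S}{3H_I},\qquad
Y_b=\frac{8}{23}\,\frac{q\,\E\,T_{\rm RH}}{4H_I}.
\label{Edef}
\end{equation}
The second relation uses the final value of $\E$, the sphaleron factor $8/23$~\cite{HT}, and the reheating temperature $T_{\rm RH}$. In the notation of Eq.~(\ref{KYeps}), $\E=\epsilon|\phi_i|^2m(\phi_i)/m_S$.

The Hubble parameter decreases monotonically, so we use it as a clock:
\begin{equation}
\tau=e^u=\frac{H_I}{H},\qquad x=\frac{2m_\phi}{3H}=x_I\tau,\qquad
x_I=\frac{2m_\phi}{3H_I},\qquad \chi=\frac{2\dot\phi}{3H}.
\end{equation}
The equation of state and the inflaton energy fraction are
\begin{equation}
w=\tfrac34\left(G|\chi|^2-x^2v\right),\qquad
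\Omega_S=1-\tfrac34\left(G|\chi|^2+x^2v\right).
\end{equation}
Using $\dot u=\frac32H(1+w)$, the equations of motion of Eq.~(\ref{L}) become
\begin{align}
\frac{d\phi}{du}&=\frac{\chi}{1+w},\nonumber\\
\frac{d\chi}{du}&=\chi-\frac{2\chi+\chi^2\partial_\phi\ln G
+G^{-1}\left(\frac43\Omega_S\,\partial_{\phi^*}\ln m+x^2\partial_{\phi^*}v\right)}{1+w}.
\label{eom}
\end{align}
The angular equation, $d(n_{B-L}/n_S)/dt=-q(\partial_\theta m+\partial_\theta V/n_S)$, becomes
\begin{align}
\frac{d\E}{d\tau}&=-\frac{2m}{(1+w)m_S}\left(\partial_\theta\ln m+\frac{3x^2}{4\Omega_S}\partial_\theta v\right)
\nonumber\\
&=-\frac43\im\left[\left(a_H+\tfrac94a_mx^2\right)\phi^n\right]+\mathcal R .
\label{charge}
\end{align}
When $|\phi|$ and $1-\Omega_S$ are small, the remainder obeys $|\mathcal R|\le C(1+x^2)|\phi|^n(|\phi|^2+1-\Omega_S)$.

Linearizing Eq.~(\ref{eom}) gives
\begin{equation}
\frac{d^2\phi}{du^2}+\frac{d\phi}{du}+(b+x^2)\phi=0,\qquad b=\frac{4c_H}{9}.
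\label{lin}
\end{equation}
For $x\ll1$ the modes are $\tau^{-p}$ and $\tau^{p-1}$, where
\begin{equation}
p=\frac12\left(1-\sqrt{1-\frac{16c_H}{9}}\right).
\end{equation}
The slow mode for $c_H<9/16$ is the one considered in Ref.~\cite{McDonald}. The source in Eq.~(\ref{charge}) falls as $\tau^{-n\re p}$, and is integrable only if $n\re p>1$. This defines the critical value
\begin{equation}
c_*=\frac{9(n-1)}{4n^2},
\label{cstar}
\end{equation}
which is $27/64$ for $n=4$ and $5/16$ for $n=6$.

Our main result is that, for fixed $\phi_i$ and $x_I\to0$, the final asymmetry obeys
\begin{align}
c_H>c_*:&\quad \E\to\E_\infty(\phi_i)=-\tfrac43\,C_n\im\left(a_H\phi_i^n\right)+O(|\phi_i|^{n+2}),
\label{I}\\
c_H=c_*:&\quad \frac{\E}{\ln(1/x_I)}\to-\tfrac43\im\left(a_HA^n\right),
\label{II}\\
c_H<c_*:&\quad x_I^{1-np}\,\E\to-\tfrac43\im\left[\left(a_HB_0+\tfrac94a_mB_2\right)A^n\right].
\label{III}
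\end{align}
In the last two lines, the whole nonlinear stage enters through one complex number,
\begin{equation}
A=\lim_{\tau\to\infty}\tau^p\phi\,\Big|_{m_\phi=0}=\frac{1-p}{1-2p}\,\phi_i+O(|\phi_i|^3).
\label{A}
\end{equation}
We now compute $C_n$, $B_0$ and $B_2$. The Appendix shows that the nonlinear terms and $\mathcal R$ do not alter these limits.

First take $c_H>c_*$. To leading order $\phi=\phi_if(u)$, where $f$ solves Eq.~(\ref{lin}) with $x=0$, $f(0)=1$ and $f'(0)=0$. Then $C_n=\int_0^\infty e^uf^n\,du$. Define the convergent moments
\begin{equation}
M_j=\int_0^\infty e^uf^{n-j}(-f')^j\,du,\qquad 0\le j\le n .
\end{equation}
Integrating the derivative of $e^uf^{n-j}(-f')^j$ and using $f''=-f'-bf$, we find
\begin{equation}
(j-1)M_j+(n-j)M_{j+1}-jb\,M_{j-1}=\delta_{j0}.
\end{equation}
This system closes at $j=n$. Solving downwards gives $M_j=r_jM_{j-1}$ with positive $r_j$, and so
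\begin{equation}
C_n=\frac{1}{nr_1-1},\qquad r_j=\frac{jb}{j-1+(n-j)r_{j+1}},\qquad r_n=\frac{nb}{n-1}.
\label{CF}
\end{equation}
This is a finite continued fraction, valid for both overdamped and underdamped motion. In particular,
\begin{equation}
C_4=\frac{3(2b+3)}{16b-3},\qquad
C_6=\frac{5(9b^2+47b+15)}{2(36b-5)(4b+3)} .
\label{C46}
\end{equation}
The poles at positive $b$ are at $c_H=c_*$, as they must be.

The numerical prefactor in Eq.~(\ref{KYeps}) is therefore $(n-2)C_n/2$:
\begin{center}
\begin{tabular}{c|ccc}
 & $c_H=3/2$ & $c_H=1$ & $c_H=1/2$\\ \hline
$n=4$ & $1.70$ & $2.84$ & $18.6$\\
$n=6$ & $2.34$ & $3.58$ & $11.1$
\end{tabular}
\end{center}
The range $3$--$4$ is reproduced near $c_H=1$, but it is not universal.

Next take $c_H\le c_*$. The field settles on the slow mode $A\tau^{-p}$. At $c_H=c_*$ the source is proportional to $1/\tau$ until $\tau\sim1/x_I$, which gives Eq.~(\ref{II}). For $c_H<c_*$ the integral is dominated by $x\sim1$. The solution of Eq.~(\ref{lin}) that continues the slow mode is
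\begin{equation}
\phi=A\,x_I^pF(x),\qquad F(x)=2^{1/2-p}\,\Gamma\!\left(\tfrac32-p\right)x^{-1/2}J_{1/2-p}(x).
\label{F}
\end{equation}
Here $F\simeq x^{-p}$ for small $x$ and $F=O(1/x)$ for large $x$. Inserting this into Eq.~(\ref{charge}) gives Eq.~(\ref{III}), with
\begin{equation}
B_j=\int_0^\infty x^jF(x)^n\,dx .
\end{equation}
Both $B_0$ and $B_2$ are finite, because $np<1$ and $n\ge4$. They are positive because $n$ is even.

Below $c_*$ the asymmetry thus exceeds the estimate~(\ref{KYeps}) by a factor of order $(H_I/m_\phi)^{1-np}$. As $c_H\to0$ this joins the $1/m_\phi$ scaling of the original mechanism~\cite{AD}. There is no bound $\epsilon\le1$. Such a bound presumes that the comoving number of $\phi$ quanta keeps its initial value, which fails for an overdamped field.

\subsection{An exactly solvable model}\label{sec:exact}

For $|\phi_i|\sim1$ the asymmetry depends on all higher terms in $K$. We now give a complete choice for which it can be found exactly. Take $k=-48\ln(1-|\phi|^2/48)$ and
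\begin{equation}
\frac{m}{m_S}=(1+|\zeta|^2)^2+\kappa\left[(\re\zeta)^4+(\im\zeta)^4\right],\qquad
\zeta=\frac{\phi}{\sqrt{12}\,(1-|\phi|^2/48)},
\label{model}
\end{equation}
with $\kappa>0$. This is realized by $Z_\pm=1$ and $Z_S=e^k(m_S/m)^2$. Expanding gives
\begin{equation}
n=4,\qquad c_H=\tfrac12,\qquad a_H=-\kappa/96 .
\end{equation}
The mass increases without bound along every ray, so every $\phi_i$ is attracted to the origin. Since $c_H>c_*$, we may set $m_\phi=0$.

Normalize $a=1$ at $H=H_I$, and define
\begin{equation}
T=\sqrt{a(1+|\zeta|^2)},\qquad X+iY=\sqrt a\,\zeta,\qquad
ds=\frac{H_I\,dt}{2ha^2},\qquad h^2=\frac{m(\phi_i)}{m_S}.
\end{equation}
With $|\zeta|=\sinh\varrho$ the field metric is $G|d\phi|^2=12(d\varrho^2+\sinh^2\!\varrho\,d\theta^2)$. It follows that
\begin{align}
-3a\dot a^2+a^3G|\dot\phi|^2&=12a^2\left(-\dot T^2+\dot X^2+\dot Y^2\right),\\
m&=m_S\,a^{-2}\left[T^4+\kappa(X^4+Y^4)\right].
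\end{align}
The initial Friedmann equation gives $a^3n_Sm_Sh^2=3H_I^2$. In terms of $s$, the system~(\ref{L}) then separates:
\begin{gather}
T_{ss}=2T^3,\qquad X_{ss}=-2\kappa X^3,\qquad Y_{ss}=-2\kappa Y^3,\\
T_s^2-T^4=(X_s^2+\kappa X^4)+(Y_s^2+\kappa Y^4).
\end{gather}
The initial conditions $\dot\phi=0$ and $H=H_I$ read $(T,X,Y)_s=h\,(T_i,X_i,Y_i)$.

By symmetry we may take $X_i,Y_i>0$. Let $\sll$ be the lemniscate sine, defined by $\sll'^{\,2}=1-\sll^4$, $\sll0=0$ and $\sll'0=1$. Then $X=A_X\sll\alpha_X$, with
\begin{equation}
A_X=\left(X_i^4+\frac{h^2X_i^2}{\kappa}\right)^{1/4},\qquad
\alpha_X=\sqrt\kappa\,A_Xs+\arcsl\frac{X_i}{A_X},
\end{equation}
and likewise for $Y$. Both remain bounded. Since $a=T^2-X^2-Y^2$, the infinite future is the finite value of $s$ at which $T$ diverges:
\begin{equation}
s_\infty=\int_{T_i}^\infty\frac{dT}{\sqrt{T^4+\kappa(A_X^4+A_Y^4)}} .
\end{equation}
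The comoving charge is $a^3n_{B-L}=24qa^2(X\dot Y-Y\dot X)$, so $\E=12h(XY_s-YX_s)$. The final asymmetry is therefore
\begin{equation}
\E_\infty=12h\sqrt\kappa\,A_XA_Y
\Big[A_Y\sll\alpha_X\,\sll'\alpha_Y-A_X\sll\alpha_Y\,\sll'\alpha_X\Big]_{s=s_\infty}.
\label{exact}
\end{equation}
This holds for every $\phi_i$ and every $\kappa>0$, with full backreaction.

The model provides an independent check of Sec.~\ref{sec:calc}. For small $\phi_i$ we have $h\simeq s_\infty\simeq1$ and $X+iY\simeq\zeta_i(1+s)$. The equations of motion give $(XY_s-YX_s)_s=\frac\kappa2\im(X+iY)^4$. Since $\int_0^1(1+s)^4ds=31/5$, we obtain
\begin{equation}
\E_\infty\simeq\frac{31\kappa}{120}\im\phi_i^4=-\frac{124}{5}\,a_H\im\phi_i^4 .
\end{equation}
This agrees with Eqs.~(\ref{I}) and~(\ref{C46}), which give $C_4=93/5$ at $c_H=1/2$.

At Planckian amplitude the higher orders are essential. For $|\phi_i|=1$, $\theta_i=\pi/8$ and $|a_H|=1$ one has $h\simeq1.31$, $s_\infty\simeq0.913$, $\alpha_X\simeq3.65$ and $\alpha_Y\simeq2.10$. Equation~(\ref{exact}) gives $\E_\infty\simeq1.27$, whereas the leading term is $24.8$.

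\subsection{Baryonic isocurvature perturbations}\label{sec:iso}

Each canonical real component of $\phi$ fluctuates by $H_I/2\pi$ during inflation, and this perturbs $Y_b$~\cite{EM}. By Eq.~(\ref{Edef}), the linear amplitude is
\begin{equation}
\mathcal P_{b\gamma}^{1/2}=\frac{H_I}{2\pi}\,|\nabla\ln\E| ,
\end{equation}
where the gradient with respect to $\phi_i$ is taken in the metric $2G|d\phi|^2$. For small $\phi_i$, Eqs.~(\ref{I})--(\ref{III}) all give $\E\propto|\phi_i|^n\sin(n\theta_i+\vartheta)$ with a constant phase $\vartheta$. Hence
\begin{equation}
\mathcal P_{b\gamma}^{1/2}\simeq\frac{nH_I}{2\sqrt2\,\pi\,|\phi_i|\,|\sin(n\theta_i+\vartheta)|}.
\label{iso}
\end{equation}
Up to the normalization of the field, this reproduces the lower bound of Ref.~\cite{KY}. The enhancement below $c_*$ cancels out of it.

The bound does not survive nonlinear evolution in general. We show that the function~(\ref{exact}) has positive local maxima when $\kappa$ is large. Let $P$ be the period of $\sll$, and write $\sqrt\kappa X_i=jP+\beta_1$ and $\sqrt\kappa Y_i=jP+\beta_2$ with integer $j$. As $\kappa\to\infty$ at fixed $j$, the quantities $h$ and $s_\infty$ tend to one. If we then let $j\to\infty$, we have $\sqrt\kappa A_X=jP+\beta_1+O(1/j)$ and $\arcsl(X_i/A_X)\to P/4$, and similarly for $Y$. Uniformly for bounded $\beta_{1,2}$,
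\begin{equation}
\frac{\kappa\,\E_\infty}{12(jP)^3}\to\Phi\!\left(\beta_1+\tfrac P4,\beta_2+\tfrac P4\right),\qquad
\Phi(\alpha,\beta)=\sll\alpha\,\sll'\beta-\sll\beta\,\sll'\alpha .
\end{equation}
The arithmetic-geometric mean inequality with weights $\frac14,\frac12,\frac14$ gives
\begin{equation}
|\sll\alpha\,\sll'\beta|\le\left(\tfrac4{27}\right)^{1/4}
\left(\tfrac34\sll^4\alpha+\tfrac34\sll'^{\,2}\beta+\tfrac14\right).
\end{equation}
Adding the same inequality with $\alpha\leftrightarrow\beta$ yields $\Phi\le2(4/27)^{1/4}$. Equality requires $\sll^4\alpha=\sll^4\beta=1/3$, and it is attained at such a point with $\beta=-\alpha$. The maxima of $\Phi$ are therefore isolated.

A function uniformly close to $\Phi$ has a local maximum near each of them. For large $j$ and sufficiently large $\kappa$ there are thus sub-Planckian values of $\phi_i$ with $\E_\infty>0$ and $\nabla\E_\infty=0$. There the linear isocurvature vanishes for any $H_I$. This construction needs $|a_H|\gg1$ and a tuned $\phi_i$, and second-order fluctuations remain. It does not affect Eq.~(\ref{iso}) in the perturbative region.

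\subsection{Comments on thermal effects and Q-balls}

The following remarks are estimates of effects outside Eq.~(\ref{L}).

Radiation from the decay of $\psi_+$ has an energy fraction proportional to $\tau^{-2/3}$. Like other early transients, it should change $A$ but not $c_*$ or the exponent in Eq.~(\ref{III}). The ratio of the thermal logarithmic force~\cite{AnD} to the Hubble-induced force scales as $\tau^{2p-2/3}$. It decreases throughout the enhanced region, where $p<1/4$. We have neglected the running of $c_H$~\cite{ADM}, which makes $p$ vary slowly.

Q-balls~\cite{Qball} associated with the soft potential can form only at $x\gg1$, after the integrals $B_j$ have nearly converged. As in Ref.~\cite{KY}, we assume that the charge is released to the plasma while sphalerons are active.

\section{Application to the baryon-DM coincidence problem}\label{sec:DM}

\subsection{Reheating process}

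Suppose that each inflaton quantum eventually leaves $\mathcal N$ LSPs. In the model of Ref.~\cite{KY} the inflaton decays mostly to a pair of heavy gravitinos. Each of these later yields one LSP, so $\mathcal N\simeq2$. We take this DM sector as an input. It assumes that the thermal relic is sufficiently diluted by the gravitino decay. For a heavier LSP this requires a smaller branching ratio of the inflaton to visible fields.

\subsection{DM density and baryon-DM coincidence}

Both abundances are now fixed per inflaton quantum, so the reheating temperature cancels:
\begin{equation}
\frac{\Omega_b}{\Omega_{\rm DM}}=\frac{8}{69\,\mathcal N}\,q\E\,\frac{m_p}{m_{\rm LSP}}\,\frac{m_S}{H_I}.
\label{ratio}
\end{equation}
For $\mathcal N=2$ and the reference values, the observed ratio requires
\begin{equation}
m_{\rm LSP}\simeq480\GeV\times q\E .
\label{mLSP}
\end{equation}
With $\epsilon\le1$ and $|\phi_i|\lesssim1$, the LSP is at most a few hundred GeV. This is the prediction of Ref.~\cite{KY}.

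Equation~(\ref{III}) removes this restriction. By Eq.~(\ref{cH}) it applies for
\begin{equation}
1-\tfrac23c_*<z_S+z_++z_-<1 .
\end{equation}
For $n=4$ this is the interval $(0.72,\,1)$, adjacent to the sequestered value.

As an example, take $n=4$, $|q|=1/2$, $|a_H|=1$, $a_m=0$ and the most favourable phase. Choose $p=1/8$, that is, $c_H=63/256$. Using $F\simeq x^{-p}\exp[-x^2/(6-4p)]$ over the range that dominates the integral gives $B_0\approx\frac12\Gamma(\frac14)(\frac{11}{8})^{1/4}\approx2$. To leading order in $\phi_i$,
\begin{equation}
|\E|\approx3.7\times10^3\,|\phi_i|^4
\left(\frac{H_I}{4\times10^{12}\GeV}\right)^{1/2}
\left(\frac{m_\phi}{10^7\GeV}\right)^{-1/2}.
\end{equation}
This is about $1600$ times the result for $c_H=3/2$ at the same $\phi_i$.

A $2$~TeV LSP needs $|\E|\simeq8.3$, which is reached at $|\phi_i|\simeq0.22$. This corresponds to $|\epsilon|\simeq170$. The absolute abundances fix the effective reheating temperature near $10^3\GeV$. The inflaton therefore decays long after $H\sim m_\phi$, as we assumed. Equation~(\ref{iso}) gives $\mathcal P_{b\gamma}^{1/2}\simeq3\times10^{-6}$, well below the limit $5\times10^{-5}$ used in Ref.~\cite{KY}.

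For this value of $p$ the ratio~(\ref{ratio}) depends on the inflation scale only through
\begin{equation}
\frac{m_S}{\sqrt{H_Im_\phi}}=\frac{6^{1/4}\lambda}{\sqrt{g\,m_\phi}} ,
\end{equation}
so it is independent of $\xi$. The cost of the enhancement is that the ratio now depends on $m_\phi$, and strongly on $c_H$. It also still depends on $\phi_i$.

\section{Summary}\label{sec:sum}

We have determined the asymmetry produced after D-term inflation for every positive Hubble-induced mass. The result changes character at $c_*=9(n-1)/4n^2$. Above this value the leading coefficient is the continued fraction~(\ref{CF}), which replaces the earlier numerical estimate. At $c_*$ the asymmetry is enhanced logarithmically. Below $c_*$ it is enhanced by $(H_I/m_\phi)^{1-np}$, with the coefficient in Eq.~(\ref{III}). These scaling laws hold for the nonlinear system with backreaction.

For the model~(\ref{model}) we obtained the asymmetry in closed form at arbitrary amplitude. This solution confirms the perturbative coefficient and shows how far the perturbative formula can fail at Planckian fields. It also gives examples with vanishing linear isocurvature.

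The enhanced region allows the observed baryon-to-DM ratio with a TeV-scale LSP and a sub-Planckian initial field. We have not removed the dependence on the initial value of the AD field. Nor have we addressed the spectral index or the cosmic strings of minimal D-term inflation.

\appendix
\section{Control of the nonlinear terms}

We prove Eqs.~(\ref{I})--(\ref{A}). Let $y=(\phi,\chi)$. Set $\sigma=p$ if $c_H<9/16$, and choose any $\sigma\in(1/n,1/2)$ otherwise. Fix a large number $x_0$. Constants $C$ may depend on $x_0$ and $\phi_i$, but not on $x_I$.

\paragraph{Approach to the origin.}
For $m_\phi=0$, Eq.~(\ref{eom}) is autonomous. Since $m/\Omega_S\propto a^3H^2$,
\begin{equation}
\frac{d}{d\ln a}\ln\frac{m}{\Omega_S}=-\frac{G|\dot\phi|^2}{H^2}\le0 .
\end{equation}
Thus $m\le m(\phi_i)$ and $\Omega_S\ge m_S/m(\phi_i)$, so the orbit stays in a compact set. By LaSalle's principle it tends to a critical point of $m$ with $\chi=0$. By assumption this is $y=0$. Solutions depend continuously on $x_I$ over finite intervals. We can therefore make $y_1=y(u_1)$ as small as we wish at a fixed $u_1$, for all sufficiently small $x_I$.

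\paragraph{The region $x\le x_0$.}
Here $dy/du=\mathsf Ly+O(x^2|y|)+O(|y|^3)$, where $\mathsf L$ has eigenvalues $-p$ and $p-1$. Choose a norm with $\|e^{\mathsf Lu}\|\le e^{-\sigma u}$. Gr\"onwall's inequality gives
\begin{equation}
|y(u)|\le|y_1|\exp\left[-\sigma(u-u_1)+C\int_{u_1}^u(x^2+|y|^2)\,du'\right].
\end{equation}
We have $\int x^2du\le x_0^2/2$. As long as $\int|y|^2du\le1$, the inequality gives $|y|\le C|y_1|e^{-\sigma(u-u_1)}$. For small $y_1$ this in turn keeps $\int|y|^2du$ strictly below one. Hence
\begin{equation}
|y|\le C\tau^{-\sigma}\qquad(x\le x_0).
\label{b1}
\end{equation}

\paragraph{The region $x\ge x_0$.}
Let $\rho_\phi=G|\dot\phi|^2+V$ and $U=\rho_\phi+3H\re(\phi^*\dot\phi)$. While $\rho_\phi/H^2$ is small, $U=\rho_\phi[1+O(1/x)]$, and the equations of motion give
\begin{align}
\dot\rho_\phi&=-6HG|\dot\phi|^2-n_S\dot m=-6HG|\dot\phi|^2+O(H\rho_\phi/x),\\
\frac{d}{dt}\left[3H\re(\phi^*\dot\phi)\right]
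&=3H\left(|\dot\phi|^2-m_\phi^2|\phi|^2\right)+H\rho_\phi\,O(1/x+|\phi|^2).
\end{align}
Adding these, $d\ln(a^3U)/du=O(1/x+|\phi|^2)$. This is integrable, because $|\phi|^2\le C\rho_\phi/(H^2x^2)$. So $a^3\rho_\phi$ stays within a constant factor of its value at $x_0$. Using $3H^2\ge n_Sm_S$ and Eq.~(\ref{b1}),
\begin{equation}
\frac{\rho_\phi}{H^2}\le Cx_I^{2\sigma},\qquad |\phi|\le\frac{Cx_I^\sigma}{x}\qquad(x\ge x_0).
\label{b2}
\end{equation}
The first bound shows that $\rho_\phi/H^2$ does remain small. The second shows that this region contributes $O(x_I^{n\sigma-1})$ to $\E$.

\paragraph{The case $c_H>c_*$.}
Now $n\sigma>1$, so the contribution of $x\ge x_0$ vanishes as $x_I\to0$. For $x\le x_0$ the integrand in Eq.~(\ref{charge}) is bounded by $C\tau^{-n\sigma}$. By dominated convergence, $\E$ tends to its finite value at $m_\phi=0$. For small $\phi_i$ we can take $u_1=0$, and variation of constants gives $\phi=\phi_if+O(|\phi_i|^3\tau^{-\sigma})$. This proves Eq.~(\ref{I}).

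\paragraph{The case $c_H\le c_*$.}
Define the slow and fast amplitudes
\begin{equation}
D_s=\tau^p\,\frac{(1-p)\phi+\chi}{1-2p},\qquad
D_f=\tau^p\,\frac{p\phi+\chi}{1-2p},
\end{equation}
so that $\tau^p\phi=D_s-D_f$. By Eq.~(\ref{b1}), for $x\le x_0$,
\begin{equation}
\frac{dD_s}{du}=O(x^2+\tau^{-2p}),\qquad
\frac{dD_f}{du}=-(1-2p)D_f+O(x^2+\tau^{-2p}).
\end{equation}
For $m_\phi=0$ it follows that $D_f\to0$ and that $D_s$ has a limit $A$. For small $\phi_i$ the total change of $D_s$ is $O(|\phi_i|^3)$, which gives Eq.~(\ref{A}).

For small nonzero $x_I$, the amplitude $D_s$ changes by $O(x^2+\tau_2^{-2p})$ after any fixed time $\tau_2$. Continuity in $x_I$ up to $\tau_2$, followed by $\tau_2\to\infty$, shows that $\tau^p\phi\to A$ whenever $\tau\to\infty$ and $x\to0$. Together with Eqs.~(\ref{b1}) and~(\ref{b2}), this proves Eq.~(\ref{II}).

For $c_H<c_*$, consider $y/x_I^p$ as a function of $x$. On compact subsets of $(0,\infty)$ it is bounded together with its derivative. The nonlinear terms in its equation are $O(x_I^{2p})$. Every limit point as $x_I\to0$ therefore solves Eq.~(\ref{lin}) and behaves as $Ax^{-p}$ at small $x$. The only such solution is $AF(x)$, so $\phi/x_I^p\to AF(x)$.

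After multiplication by $x_I^{1-np}$ and the change of variable from $\tau$ to $x$, the integrand of Eq.~(\ref{charge}) is bounded by $Cx^{-np}$ for $x\le x_0$ and by $Cx^{2-n}$ for $x\ge x_0$. Both bounds are integrable, and the contribution of $\mathcal R$ tends to zero pointwise. Dominated convergence gives Eq.~(\ref{III}).

\end{document}
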